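\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}

\title{Singular dihedral covers of the four-sphere from one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cahn and Kjuchukova showed that a singular dihedral cover of $S^4$ by a homotopy $\CP$ has degree three and $2g+1$ singular points, where $g$ is the genus of the branching set, and that infinitely many two-bridge knots occur as the only singularity of such a cover by the standard $\CP$. We give a short, self-contained proof. We define the covering maps directly on the blow-up of a four-sphere, using the rational function $2z-z^2+t/z$. The total space is therefore known from the start, and no trisections or classification theorems are needed.
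\end{abstract}
\maketitle
MSC classes: 57M12 (Primary), 57K10 and 57K40 (Secondary).

\section{Introduction}

In what ways can $\CP$ cover the four-sphere with an orientable surface as its branching set? Cahn and Kjuchukova~\cite{CK} studied this question for irregular dihedral covers with cone singularities. They determined the degree and the number of singular points, and they found infinitely many examples. The purpose of this note is to prove their theorem by elementary means.

We use the set-up of~\cite{CK, Kj}. Throughout, $p\geq 3$ is odd and $D_p$ is the symmetry group of the regular $p$-gon.

\begin{defn}
A branched cover $f: Y\to X$ with branching set $B$ is a $p$-fold {\it irregular dihedral} cover if, over $X-B$, it is the covering associated to a surjection $\pi_1(X-B)\twoheadrightarrow D_p$ and the action of $D_p$ on the $p$ vertices.
\end{defn}

\begin{defn}\label{sing}
Let $f:Y\to S^4$ be an irregular dihedral cover branched along a closed connected oriented surface $B$. We call $f$ a {\it singular dihedral branched cover} if $B$ is smoothly embedded and $f$ is a smooth branched cover away from finitely many points of $B$, each of which has a four-ball neighborhood $U$ with the following properties. The pair $(U,U\cap B)$ is the cone on $(S^3,\alpha)$ for a non-trivial knot $\alpha$, called the {\it singularity}; the manifold $f^{-1}(\partial U)$ is connected; and over $U$ the map $f$ is the cone on $f^{-1}(\partial U)\to\partial U$.
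\end{defn}

\begin{thm}[{\cite[Theorem 1]{CK}}]\label{main}
Let $Y$ be an oriented manifold with the homotopy type of $\CP$ or $\CPbar$. If $f:Y\to S^4$ is a $p$-fold singular dihedral branched cover whose branching set has genus $g$ and $m$ singular points, then $p=3$ and $g=\frac{m-1}{2}$. Furthermore, each of the standard smooth manifolds $\CP$ and $\CPbar$ is the total space of infinitely many such covers with $g=0$ and $m=1$, whose singularities are pairwise distinct two-bridge knots.
\end{thm}

\begin{cor}[{\cite[Corollary 2]{CK}}]\label{slice}
A knot which is the only singularity of a singular dihedral branched cover of $S^4$ by a homotopy $\CP$ is slice.
\end{cor}

The first assertion of the theorem is an Euler characteristic count, which we repeat from~\cite{CK, Kj}. The work lies in the second. In~\cite{CK} one begins with the branching set and must then recognize the cover. Its homeomorphism type is obtained from known ribbon disks, a lemma of~\cite{Kj} and Freedman's theorem. Its diffeomorphism type is obtained by extending bridge trisections~\cite{MZ} to singular surfaces, exhibiting a family of colored tri-plane diagrams, lifting these to trisections~\cite{GK}, and using the classification of trisections of genus one. The later constructions in~\cite{BCKM, CKgenus} also go through trisections.

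We begin instead with the total space. Write $S^4=\partial(B^3\times\Delta)$, with $\Delta$ a disk, and cut $\partial\Delta$ into two arcs $J$ and $J'$, so that
\[
S^4=(S^2\times\Delta)\cup(B^3\times J)\cup(B^3\times J').
\]
Blowing up a point of the first piece gives $\CPbar$. We map $\CPbar$ to $S^4$ by a rational function on the first piece, a product on the second, and a cone on the third. What remains is to read off the branching set. We use the local models of a blow-up and of a branched cover, and Fox colorings.

The individual ingredients are classical. Lifting trivial tangles is the method of Hilden~\cite{Hi}, and the insertion of three half twists, which produces our infinite family, is the Montesinos move~\cite{Mo85}. The map on the first piece is an explicit genus zero instance of the correspondence between half twists in a branching set and singular fibers of Lefschetz fibrations~\cite{Fu, LP}; see~\cite{Mo78} for its counterpart in terms of bands and two-handles. Coning off a cover branched along a slice disk for a two-bridge knot is the construction of~\cite[Proposition 3.4]{Kj}. Our contribution is to assemble these so that there is no four-manifold to recognize.

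Section~\ref{knots} describes the singularities and the map on the second piece, and Section~\ref{cubic} describes the map on the first. The theorem is proved in Section~\ref{covers}.

\section{Colored two-bridge singularities}\label{knots}

Let $S=\mathbb{C}\cup\{\infty\}=\partial B^3$, and mark four points $x_1<x_2<x_3<x_4=\infty$ on the real circle. Denote by $\sigma_i$ the braid in which $x_i$ and $x_{i+1}$ make a counterclockwise half turn. Braid words are read from left to right. We view braids from the upper half-plane, and meridians are joined to a base point there.

Let $T_n\subset B^3$ be the tangle consisting of two boundary-parallel caps over $[x_1,x_2]$ and $[x_3,x_4]$, followed outward by the braid $\sigma_2^n$ in a collar of $S$. Let $\alpha_n$ be the link obtained by joining $T_n$ to its mirror image through $\sigma_1$. In other words,
\[
\alpha_n \text{ is the plat closure of } \sigma_2^n\,\sigma_1\,\sigma_2^{-n}.
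\]
Up to mirror image, this is the pretzel link $P(n,1,-n)$, a symmetric union in the sense of~\cite{KT}. For odd $n$, the strands of $T_n$ join $x_1$ to $x_3$ and $x_2$ to $x_4$, so $\alpha_n$ is a knot.

\subsection{Counting colorings}
For odd $N\geq 3$, a Fox $N$-coloring is a homomorphism from the group of a link or tangle to $D_N$ which sends meridians to reflections. The color $x\in\mathbb{Z}/N$ stands for the reflection $s\mapsto 2x-s$. By the Wirtinger relation, $\sigma_i$ changes the colors $(x,y)$ of its two strands to $(y,2y-x)$. That is, it adds $y-x$ to both, and so $\sigma_i^k$ adds $k(y-x)$ to both. Hence
\begin{equation}\label{colors}
\begin{split}
(0,0,c,c)&\xmapsto{\ \sigma_2^n\ }\bigl(0,\,nc,\,(n+1)c,\,c\bigr)
\xmapsto{\ \sigma_1\ }\bigl(nc,\,2nc,\,(n+1)c,\,c\bigr)\\
&\xmapsto{\ \sigma_2^{-n}\ }\bigl(nc,\,nc+n^2c,\,c+n^2c,\,c\bigr).
\end{split}
\end{equation}

\begin{lem}\label{distinct}
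The knots $\alpha_n$, for odd $n\geq 3$, are pairwise distinct non-trivial two-bridge knots.
\end{lem}

\begin{proof}
A coloring of $\alpha_n$ is determined by the colors of the two initial caps, which are $0$ and $c$ after subtracting a constant. By Equation~\ref{colors}, these extend over the final caps if and only if $n^2c=0$ in $\mathbb{Z}/N$. So $\alpha_n$ has exactly $N\gcd(N,n^2)$ Fox $N$-colorings. These numbers determine $n$, and they distinguish $\alpha_n$ from the unknot, which has $N$. A non-trivial four-plat knot is two-bridge.
\end{proof}

\subsection{Lifting a colored tangle}
We label the sheets of a three-fold cover by $\mathbb{Z}/3$, so that the color $x$ is the transposition fixing sheet $x$.

\begin{lem}\label{tangle}
Let $q:S\to S$ be a three-fold cover branched over $x_1,\dots,x_4$ with colors $(0,0,1,1)$. If $3$ divides $n$, then $q$ extends to a three-fold cover $Q:H\to B^3$ branched along $T_n$, where $H$ is a three-ball with boundary $S$.
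\end{lem}

\begin{proof}
Color the caps $0$ and $1$, and let $Q:H\to B^3$ be the resulting cover. By the first arrow in Equation~\ref{colors}, the colors on the boundary are $(0,n,n+1,1)\equiv(0,0,1,1)$ mod $3$. We may therefore identify $Q|_{\partial H}$ with $q$. Undoing the twists gives a diffeomorphism $(B^3,T_n)\cong(B^2,\{\text{two points}\})\times[0,1]$. Thus $H\cong\Sigma\times[0,1]$, where $\Sigma$ is a three-fold cover of $B^2$ with two branch points of different colors. The surface $\Sigma$ is connected and $\chi(\Sigma)=3-2=1$, so it is a disk.
\end{proof}

\section{A family of cubic covers and its branching set}\label{cubic}

Let $\Delta=\{t\in\mathbb{C}:|t|\leq\varepsilon\}$, with $\varepsilon>0$ small, and let $V$ be the blow-up of $S\times\Delta$ at $(0,0)$. For $t\neq0$, consider the map $q_t:S\to S$ of degree three given by
\[
q_t(z)=2z-z^2+\frac{t}{z}.
\]

\begin{lem}\label{family}
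The map $(z,t)\mapsto(q_t(z),t)$ extends to a smooth three-fold branched cover $F:V\to S\times\Delta$, simply branched along three disjoint disks $E_{12}$, $E_3$ and $E_4$. Moreover:
\begin{enumerate}
\item The disk $E_{12}$ projects to $\Delta$ as a double cover branched only over $0$, while $E_3$ and $E_4$ project diffeomorphically.
\item The branch points of $q_\varepsilon$ are $x_1<x_2<x_3<x_4=\infty$, with $x_1,x_2\in E_{12}$, $x_3\in E_3$ and $x_4\in E_4$. They trace the braid $\sigma_1$ as $t$ goes once around $\partial\Delta$.
\item For a suitable labeling of the sheets, their colors are $(0,0,1,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=q_t(z)$. In the chart $(z,v)$ of the blow-up, where $t=zv$, we have $w=2z-z^2+v$. So $(z,w)$ are also coordinates on this chart, and $F(z,w)=(w,t)$ with
\begin{equation}\label{cubiceq}
t=z^3-2z^2+wz.
\end{equation}
The critical points are given by $\partial t/\partial z=0$, and at these points
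\[
w=4z-3z^2,\qquad t=2z^2(1-z).
\]
Since $|t|\leq\varepsilon$, they form two small disks, one about $z=0$ and one about $z=1$. On both, $\partial^2t/\partial z^2=6z-4\neq0$, so $F$ has the local form $(a,b)\mapsto(a^2,b)$ by the Morse lemma with a parameter. The two disks map diffeomorphically onto graphs
\[
E_{12}:\ t=\tfrac18w^2+O(w^3),\qquad\qquad E_3:\ w=1+O(t),
\]
which lie near $w=0$ and $w=1$ respectively.

The chart omits only the disk $z=\infty$ and the proper transform of the disk $z=0$. These are given by $\zeta=0$ and $u=0$ in the coordinates $(\zeta,t)=(1/z,t)$ and $(u,t)=(z/t,t)$, in which
\[
\frac1w=\frac{\zeta^2}{-1+2\zeta+t\zeta^3}\qquad\text{and}\qquad\frac1w=\frac{u}{1+2tu^2-t^2u^3}.
\]
So $F$ is simply ramified along the first, with image $E_4=\{\infty\}\times\Delta$, and unramified along the second. As $V$ is compact, $F$ is a branched cover with the stated branching set, and (1) holds.

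The branch points of $q_t$ are $\mp\sqrt{8t}+O(t)$, $1+O(t)$ and $\infty$. The finite ones are real for $t=\varepsilon$, because $2z^2(1-z)=\varepsilon$ has three real roots. As $t$ goes around $\partial\Delta$, the first two make a half turn about $0$ and the third stays near $1$. This proves (2).

At $(w,t)=(0,0)$, Equation~\ref{cubiceq} has the simple root $z=2$. It continues to a single-valued sheet over a neighborhood of $(0,0)$, which contains $E_{12}$ when $\varepsilon$ is small. The meridians of $x_1$ and $x_2$ both fix this sheet, so they have the same color. The product of all four meridians is trivial, so $x_3$ and $x_4$ also share a color. The two colors differ because the domain of $q_\varepsilon$ is connected. This proves (3).
\end{proof}

\section{The covers $\CP\to S^4$}\label{covers}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f:Y\to S^4$ be as in the first assertion, and write $p=2k+1$. Since $B$ is connected, a meridian normally generates $\pi_1(S^4-B)$. Its image in $D_p$ is therefore a reflection, which has $k+1$ orbits on the vertices. Thus $f$ is an unbranched cover of degree $2k+1$ over $S^4-B$, of degree $k+1$ over the non-singular part of $B$, and of degree one over the singular points. Adding the compactly supported Euler characteristics of these strata gives
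\[
3=\chi(Y)=(2k+1)\,2g+(k+1)(2-2g-m)+m=2+k(2+2g-m).
\]
So $k=1$ and $m=2g+1$, as claimed.

For the second assertion, let $n$ be a positive odd multiple of $3$. We construct a cover whose only singularity is $\alpha_n$. By Lemmas~\ref{tangle} and~\ref{family}, $q_\varepsilon$ extends to a cover $Q:H\to B^3$ branched along $T_n$, with $H$ a three-ball. Let $Y$ be the blow-up of the four-sphere $\partial(H\times\Delta)$ at $(0,0)\in S\times\Delta$. Then $Y$ is diffeomorphic to $S^4\#\CPbar=\CPbar$. Cutting $\partial\Delta$ into two arcs $J\ni\varepsilon$ and $J'$, we have
\[
Y=V\cup(H\times J)\cup(H\times J'),\qquad
S^4=(S\times\Delta)\cup(B^3\times J)\cup(B^3\times J').
\]

We first reparametrize the family $q_t$ to make it constant along $J$. Choose a smooth map $\tau:\Delta\to\Delta$ with $|\tau(t)|=|t|$ which is the identity near $0$ and sends all of $J$ to $\varepsilon$. Define $F_\tau:V\to S\times\Delta$ by $F_\tau(z,t)=(q_{\tau(t)}(z),t)$. Near $t=0$ this is $F$, and elsewhere it is a smooth family of covers of $S$ with four distinct simple branch points. So $F_\tau$ is a smooth branched cover. Its branching set projects to $\Delta$ as in Lemma~\ref{family}(1), and hence consists of three disks, which we still call $E_{12}$, $E_3$ and $E_4$. Since $\tau$ wraps $J'$ once around $\partial\Delta$, the branch points trace $\sigma_1$ over $J'$.

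Now set
\[
f=F_\tau\ \text{ on } V,\qquad\qquad f=Q\times\mathrm{id}\ \text{ on } H\times J.
\]
Both maps equal $q_\varepsilon\times\mathrm{id}$ on the overlap $S\times J$, so together they form a smooth branched cover. (As usual, we glue and round corners using collars in which the branching set is a product, and their lifts. This does not affect diffeomorphism types.) The branching set so far consists of the three disks and the two bands $T_n\times J$. Because $n$ is odd, one band joins $E_{12}$ to $E_3$ and the other joins $E_{12}$ to $E_4$. The union is therefore a disk.

The remaining pieces, $H\times J'$ and $B^3\times J'$, are four-balls, and $f$ is already defined between their boundaries. There it is a cover $S^3\to S^3$. Its branching set is $T_n$ in each of the two balls $B^3\times\partial J'$ and the braid $\sigma_1$ in $S\times J'$, so it is the knot $\alpha_n$. We extend $f$ over $H\times J'$ by coning.

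The resulting map $f:\CPbar\to S^4$ is branched along the union of a smooth disk and the cone on its boundary, a two-sphere with the single singularity $\alpha_n$. The monodromy group is transitive on three sheets and contains a transposition, so it is $D_3$. Thus $f$ satisfies Definition~\ref{sing}. By Lemma~\ref{distinct}, the values $n=3,9,15,\dots$ give pairwise distinct two-bridge singularities. Reversing the orientations of both manifolds gives the family for $\CP$, with the mirror images of the $\alpha_n$ as singularities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{slice}]
By Theorem~\ref{main}, $m=1$ forces $B$ to be a sphere. Deleting a small open cone neighborhood of the singular point leaves a four-ball, in which the rest of $B$ is a slice disk for the mirror image of the singularity.
\end{proof}

The same construction shows that the first assertion of Theorem~\ref{main} is sharp in every genus.

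\begin{ex}
Fix $g\geq0$ and $n$ as above, and let $T_n'$ be the tangle $T_n$ followed by $\sigma_1$. By Equation~\ref{colors}, the proof of Lemma~\ref{tangle} applies to $T_n'$ as well. Its cover can be identified with $H$ relative to $S$, since every diffeomorphism of $S^2$ extends over $B^3$~\cite{Sm}. In place of $J$, use $2g+1$ disjoint subarcs of $J$, carrying the tangles $T_n,T_n',T_n,\dots,T_n$ in turn, and cone off the $2g+1$ four-balls that remain. Each singularity is the plat closure of $\sigma_2^n\sigma_1^{\pm1}\sigma_2^{-n}$, that is, $\alpha_n$ or its mirror image. Every band joins $E_{12}$ to $E_3$ or to $E_4$, so we can orient the branching set by giving $E_{12}$ the orientation of $\Delta$ and the other two disks the opposite one. It is connected and has Euler characteristic $3-2(2g+1)+(2g+1)=2-2g$. We obtain a singular dihedral branched cover $\CPbar\to S^4$ whose branching set has genus $g$ and $2g+1$ singular points.
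\end{ex}

\end{document}
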